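\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\overline{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Centers of bell-shaped distributions\\ and of Cauchy vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A number $c$ is an $n$-center of a distribution if $n$ random variables with that distribution can add up to $nc$ almost surely. Puccetti, Rigo, Wang and Wang found the $n$-centers of the standard Cauchy distribution. We find them for every symmetric unimodal density with at most one inflection on each side of the origin, and hence for all Student and all symmetric stable laws. If $q$ is the quantile function, then $c$ is an $n$-center exactly when
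$$|c|\le\inf_{0<\alpha<1/n}\ \frac1{1-n\alpha}\int_{(n-1)\alpha}^{1-\alpha}q(u)\,du .$$
For general symmetric unimodal densities, we show that this description fails for each $n\ge3$, and we characterize uniqueness of the center. We also determine, by an explicit construction, all possible constant sums of arbitrarily rescaled copies of a Cauchy vector in $\R^d$.

\medskip
\textbf{MSC2020 subject classification}: Primary 60E05, Secondary 60E07.
\end{abstract}

\section{Introduction}

The theory of mixability asks when random variables with prescribed distributions can have a constant sum. If the means are finite, they determine the constant. Otherwise several constants may be possible. Puccetti, Rigo, Wang and Wang \cite[Theorem 4.2]{PRWW} proved that the possible constant values of the average of $n$ standard Cauchy variables are the numbers $c$ with $|c|\le\log(n-1)/\pi$. This paper extends their theorem to a large nonparametric class of distributions, and to Cauchy vectors with unequal scales.

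We use the terminology of \cite{WW11,WPY13}. The distributions $\mu_1,\dots,\mu_n$ are \emph{jointly mixable} (JM), with \emph{center} $C$, if there are $X_i\sim\mu_i$ such that $X_1+\dots+X_n=C$ almost surely. The vector $(X_1,\dots,X_n)$ is then a \emph{joint mix}. If all the $\mu_i$ equal $\mu$, the number $C/n$ is an \emph{$n$-center} of $\mu$. For a distribution $\mu$ on $\R$ with quantile function $q_\mu$, put
\begin{equation}\label{eq:b}
b_n(\mu)=\inf_{0<\alpha<1/n}\ \frac1{1-n\alpha}\int_{(n-1)\alpha}^{1-\alpha}q_\mu(u)\,du .
\end{equation}
No $n$-center exceeds $b_n(\mu)$, by \cite[Corollary 3.4]{PRWW}.

Call a density \emph{bell-shaped} if it is even, non-increasing on $(0,\infty)$ and, for some $x_0\in[0,\infty)$, concave on $(0,x_0)$ and convex on $(x_0,\infty)$. Our main result (Theorem \ref{th:bell}) states that, whenever $\mu$ has a bell-shaped density, its set of $n$-centers is
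\begin{equation}\label{eq:main}
[-b_n(\mu),\,b_n(\mu)].
\end{equation}
Nothing is assumed about the size of the tails. One would like to have \eqref{eq:main} for all symmetric unimodal densities, but this is false for every $n\ge3$ (Example \ref{ex:counter}). In that larger class we prove that the center is unique if and only if $\liminf_{x\to\infty}x\,\mu((x,\infty))=0$ (Theorem \ref{th:unique}).

We also show (Theorem \ref{th:cauchy}) that symmetric Cauchy variables with scales $\sigma_1,\dots,\sigma_n$ can add up to $C$ if and only if $|C|\le\kappa(\sigma)$, where
\begin{equation}\label{eq:kappa}
\kappa(\sigma)=\frac1\pi\inf\Bigl\{\sum_{i=1}^n\sigma_i\log\frac{1-p_i}{p_i}:\ p_i>0,\ \sum_{i=1}^np_i=1\Bigr\},
\end{equation}
together with the corresponding statement in $\R^d$. Here the joint mixes are given by a closed formula.

That $0$ is an $n$-center of every symmetric unimodal density is due to R\"uschendorf and Uckelmann \cite{RU02}. Chen and Shepp \cite{CS83} gave a triplet of Cauchy laws with a non-zero center; we compute all its centers in Example \ref{ex:CS}. The closest earlier work is \cite{PRWW}; see also the survey \cite[Section 6.3]{CW24}. Remark 4.5 of \cite{PRWW} carries the Cauchy argument over to certain densities $f$ for which $1/\sqrt f$ is convex. That hypothesis and ours are not nested, but the former forces $f(x)=O(x^{-2})$, and so excludes all tails heavier than the Cauchy tail. Bounds of the type \eqref{eq:b} for quantiles of sums are studied in \cite{BLLW}, where they are shown to be sharp for monotone densities. From \cite{PRWW} we borrow the idea of cutting a density into horizontal layers, each completed by an atom. The layers are handled by the theorems of Wang and Wang on monotone densities \cite{WW11,WW16}. The new ingredients are layers made of two intervals away from the center, and an extremal argument which replaces the explicit decomposition.

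\subsection*{Notation}
We fix $n\ge2$ and write $k=n-1$. Symmetry is always about the origin. We put $\F(x)=\mu((x,\infty))$, $x_+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. The symbols $\delta_x$, $\ell_I$ and $\U_I$ denote the unit mass at $x$, Lebesgue measure on the interval $I$, and the uniform distribution on $I$. A non-negative integrable function is identified with the measure of which it is the density. A finite measure is \emph{balanced} if it is a non-negative multiple of a distribution having $0$ as an $n$-center. Thus $c$ is an $n$-center of the density $f$ exactly when $f(\cdot+c)$ is balanced.

\section{Bounds and balanced measures}

We use the following known facts.
\begin{enumerate}[(F1)]
\item If $X_1+\dots+X_n=0$ a.s., the sum of the laws of the $X_i$ is balanced. Sums, weak limits, and mixtures of finite total mass of balanced measures are balanced. The set of $n$-centers of a distribution is compact. See \cite[Propositions 2.1 and 3.1, Lemma 4.3]{PRWW} and \cite[Theorem 3.1]{PWW12}.
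\item Symmetric unimodal densities are balanced \cite{RU02}.
\item If $C$ is a center of $(\mu_1,\dots,\mu_n)$, $\beta_i>0$ and $\beta=\sum_i\beta_i<1$, then \cite[Proposition 3.3]{PRWW}
$$C\le\frac1{1-\beta}\sum_{i=1}^n\int_{\beta-\beta_i}^{1-\beta_i}q_{\mu_i}(u)\,du .$$
\item Let $\mu_i$ have mean $m_i$ and a non-increasing density on its support $[x_i,y_i]$. If $\sum_i(m_i-x_i)\ge\max_i(y_i-x_i)$, then $(\mu_1,\dots,\mu_n)$ is JM \cite{WW16}.
\end{enumerate}
The criterion of \cite{WW16} has a second inequality, which follows from the one in (F4) because $y_i-m_i\ge m_i-x_i$. Moreover, (F4) remains true if $\mu_i$ has an additional atom at $x_i$. Indeed, spreading the atom uniformly over $[x_i,x_i+\ep]$ only increases $m_i$, and weak limits of joint mixes are joint mixes.

For finite measures $\xi,\zeta$ on $[0,\infty)$, define the measure $T(\xi,\zeta)$ on $\R$ by
$$\int\phi\,dT(\xi,\zeta)=\int\phi(-t)\,\xi(dt)+\frac1k\int\phi(kt)\,\zeta(dt).$$
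The vectors $(-t,\dots,-t,kt)$ show that $T(\xi,\xi)$ is balanced. We need two further families of balanced measures. The first is a case of \cite[Lemma 4.4]{PRWW}.

\begin{lemma}\label{le:blocks}
\begin{enumerate}[(i)]
\item If $0<z\le L\le kz$, then $\ell_{[-z,L]}+\frac{L^2-z^2}{2z}\,\delta_{-z}$ is balanced.
\item Let $0\le a<w\le z$ and $z-a\le k(w-a)$. Suppose that $\xi=\theta\ell_{[a,z]}+m\delta_a$, with $\theta,m\ge0$, has the same mass and first moment as $\ell_{[a,w]}$. Then $T(\xi,\ell_{[a,w]})$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure has mean $0$, and the condition in (F4) reads $nz\ge L+z$.

(ii) Apply (F4) to $k$ copies of $\xi/(w-a)$ and one copy of $\U_{[-kw,-ka]}$. Both sides of the condition equal $k(w-a)$, and the means add up to $0$. Change the sign of the resulting joint mix and use (F1).
\end{proof}

We next relate $b_n(\mu)$ to the piecewise linear test functions of \cite[Section 3]{PRWW}. For $t\ge0$, let $\psi_t(x)=\max\{-t,\,x\wedge kt\}$. Then
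\begin{equation}\label{eq:clip}
x_1+\dots+x_n=0\quad\Longrightarrow\quad\psi_t(x_1)+\dots+\psi_t(x_n)\ge0 .
\end{equation}
This is clear if some $x_i\ge kt$, and otherwise $\psi_t(x_i)\ge x_i$ for all $i$. The same two cases show that equality in \eqref{eq:clip} requires one of the following: all the $x_i$ lie in $[-t,kt]$, or one of them is at least $kt$ and the others are at most $-t$.

If $\mu$ has an even density $f$ and $c\in\R$, put $H(t)=\int\psi_t(x-c)f(x)\,dx$. Then $H(0)=0$ and
\begin{equation}\label{eq:H}
H'(t)=k\F(kt+c)-\F(t-c),\qquad H''(t)=f(t-c)-k^2f(kt+c)\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{le:H}
Let $f$ be even and everywhere positive.
\begin{enumerate}[(i)]
\item If $c<b_n(\mu)$, then $H'(0)>0$ and $H(t)>0$ for all $t>0$.
\item If $H(t)\ge0$ for all $t>0$, then $c\le b_n(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in(0,1/n)$, let $K(\alpha)=\int_{k\alpha}^{1-\alpha}(q_\mu(u)-c)\,du$. Splitting the integral $H(t)=\int_0^1\psi_t(q_\mu(u)-c)\,du$ at $k\alpha$ and $1-\alpha$ gives
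$$H(t)\ge K(\alpha)\ \text{ if }q_\mu(1-\alpha)=c+kt,\qquad H(t)\le K(\alpha)\ \text{ if }q_\mu(k\alpha)=c-t .$$

(i) Letting $\alpha\uparrow1/n$ in \eqref{eq:b}, we get $c<q_\mu(1-1/n)$. Hence $\F(c)>1/n$ and $\F(-c)<k/n$. By \eqref{eq:H}, $H'(t)>0$ as long as $\F(kt+c)\ge1/n$. For larger $t$, we have $H(t)\ge K(\F(kt+c))>0$.

(ii) We must show that $K(\alpha)\ge0$. This is obvious if $q_\mu(k\alpha)\ge c$. Otherwise $K(\alpha)\ge H(c-q_\mu(k\alpha))\ge0$.
\end{proof}

\section{Uniqueness of the center for unimodal densities}

The center is known to be unique if $x\,\mu(\{|y|>x\})\to0$; see \cite{WW11} and \cite[Proposition 2.4]{PRWW}. For symmetric unimodal densities, the exact condition involves the lower limit.

\begin{theorem}\label{th:unique}
Let $n\ge3$ and let $\mu$ have a symmetric unimodal density $f$. If $\liminf_{x\to\infty}x\F(x)=0$, then $0$ is the only $n$-center of $\mu$. Otherwise, every point of some neighborhood of $0$ is an $n$-center.
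\end{theorem}

\begin{proof}
For the first statement we may assume that the support is unbounded. If $x$ is large and $\alpha=\F(x)$, symmetry gives
$$\int_{k\alpha}^{1-\alpha}q_\mu(u)\,du=\int_{1-k\alpha}^{1-\alpha}q_\mu(u)\,du\le kx\F(x).$$
Hence $b_n(\mu)\le0$, and the statement follows from (F2), (F3) and symmetry.

Now suppose that $\F(x)\ge\eta/x$ for all $x\ge1$, where $\eta>0$. We first show how a uniform distribution can be used to move unbalanced mass away from the origin. Let $t>0$, $r\ge2kt$ and $r'=r-(k-1)t$. The vectors $(y,\,(k-1)t-y,\,-t,\dots,-t)$, $y\in[kt,r]$, show that
$$\ell_{[kt,r]}+\ell_{[-r',-t]}+(k-1)(r-kt)\,\delta_{-t}$$
is balanced. Adding the measure of Lemma \ref{le:blocks}(i) with $z=t$ and $L=kt$, we find that $\ell_{[-r',r]}+m\delta_{-t}$ is balanced, where $m=(k-1)(r+r')/2\ge r/2$. Since $\U_{[-r,r]}$ is also balanced,
\begin{equation}\label{eq:push}
\delta_{-t}+4\U_{[-r,r]}=\text{(a balanced measure)}+m^{-1}\ell_{[-r,-r']} .
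\end{equation}
The last term is carried by $(-\infty,-r/2]$ and has the same first moment as $\delta_{-t}$.

Let $c\in(0,1)$ be so small that $\ep=\max\{\mu([-c,c]),2c\}$ satisfies $16k\ep\le\eta$. Write
$$f(\cdot+c)=f(|\cdot|+c)+e_0 .$$
Here $e_0$ is a non-negative measure on $(-\infty,0)$ of mass $\mu([-c,c])$, and
$$\int|x|\,de_0=\int_0^\infty\mu([t-c,t+c])\,dt=c .$$
Being symmetric and unimodal, $f(|\cdot|+c)$ equals $\int\U_{[-r,r]}\,Q(dr)$ for a finite measure $Q$, and $Q([x,\infty))\ge2\F(x+c)\ge\eta/x$ for $x\ge1$. For $j\ge0$, let $Q_j$ be the slice of $Q$ between the upper tail masses $4\ep2^{-j}$ and $8\ep2^{-j}$. Then $\sum_jQ_j\le Q$, and $Q_j$ has mass $4\ep2^{-j}$ and is carried by $[k2^{j+1},\infty)$.

Suppose that $e_j$ is a measure on $(-\infty,0)$ of mass at most $\ep2^{-j}$, with $\int|x|\,de_j=c$. Integrate \eqref{eq:push} over $-t\in[-2^j,0)$ with respect to $e_j$, and over $r$ with respect to the normalization of $Q_j$. This gives
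$$e_j+\int\U_{[-r,r]}\,Q_j(dr)=\text{(a balanced measure)}+e_{j+1},$$
where $e_{j+1}$ is carried by $(-\infty,-2^j)$ and $\int|x|\,de_{j+1}=c$. The mass of $e_{j+1}$ is at most $c2^{-j}\le\ep2^{-j-1}$, so the construction can be repeated. Thus $f(\cdot+c)-e_j$ is balanced for each $j$, and $e_j\to0$. By (F1), $c$ is an $n$-center, and so is $-c$.
\end{proof}

\section{The set of centers of bell-shaped distributions}

\begin{theorem}\label{th:bell}
If $\mu$ has a bell-shaped density, then for each $n\ge2$ its set of $n$-centers is $[-b_n(\mu),b_n(\mu)]$.
\end{theorem}

\begin{example}\label{ex:list}
Direct differentiation shows that all Student densities are bell-shaped. So are the densities proportional to $(1+|x|^p)^{-1}$, $p>1$, including the range $1<p<2$ which \cite[Remark 4.5]{PRWW} leaves uncovered. The theorem also applies to all symmetric stable laws, because the $j$-th derivative of a stable density changes sign exactly $j$ times \cite[Corollary 1.3]{Kw}. (In \cite{Kw}, ``bell-shaped'' refers to this stronger property.)

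For a closed formula, take $f(x)=\frac14(1+|x|)^{-3/2}$. The average in \eqref{eq:b} equals
$$(k-1)\Bigl(1+\frac{(1-2k\alpha)^2}{4k\alpha(1-n\alpha)}\Bigr)\ \text{ if }k\alpha\le\tfrac12,\qquad\frac1{4\alpha(1-k\alpha)}-1\ \text{ if }k\alpha\ge\tfrac12 .$$
Its minimum is $k-1$. Hence the set of $n$-centers is $[-(n-2),\,n-2]$.
\end{example}

The proof of Theorem \ref{th:bell} rests on two lemmas about piecewise linear densities. A \emph{polygon} is an even, continuous, piecewise linear function $f\ge0$ with compact support $[-r,r]$, which is strictly decreasing on $[0,r]$ and such that $-f'$ is first non-decreasing and then non-increasing on $[0,\infty)$. Here $f'$ is the right derivative. For the two lemmas, we fix a polygon $f$, a number $c>0$ and $n\ge3$.

Given $0\le a\le z$ and $\lambda,h\ge0$, define on $[a,z]$ the functions
\begin{gather*}
A(t)=\bigl(f(t-c)-\lambda\bigr)_+,\qquad B(t)=k^2\bigl(f(kt+c)-h\bigr)_+,\\
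g=A-B,\qquad G(s)=\int_s^z(t-s)\,g(t)\,dt ,
\end{gather*}
and let $\nu=T(A,B)$. Thus $\nu$ has density $(f(x+c)-\lambda)_+$ on $[-z,-a]$ and $(f(x+c)-h)_+$ on $[ka,kz]$. The quadruple $(a,z,\lambda,h)$ is \emph{admissible} if $G\ge0$ on $[a,z]$, $G(a)=0$, and it is of one of two types:
\begin{itemize}
\item \emph{central}: $a=0$ and $\lambda=h$;
\item \emph{lateral}: $G'(a)=0$, that is, $A$ and $B$ have the same integral.
\end{itemize}
In both cases $\int x\,d\nu=-\int tg(t)\,dt=0$.

The first lemma says that one can remove a thin layer, balanced to first order, without losing admissibility.

\begin{lemma}\label{le:peel}
Let $(a,z,\lambda,h)$ be admissible, with $a<z$ and $G>0$ on $(a,z)$. Along a sequence $\ep\downarrow0$, there are balanced measures $\tau_\ep$, and measures $\nu_\ep$ of admissible quadruples whose intervals lie in $[a,z]$, such that $\nu_\ep+\tau_\ep\le\nu$ and $(\nu-\nu_\ep-\tau_\ep)/\ep$ converges weakly to a non-zero balanced measure.
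\end{lemma}

\begin{proof}
Since $g$ is piecewise linear and $G>0$ on $(a,z)$, there is $\delta\in(0,(z-a)/2)$ such that $g>0$ on $[z-\delta,z)$. As $G(a)=0$, the non-increasing function $B$ does not vanish identically. Put
$$w=\sup\{t\in[a,z]:B(t)>0\}>a,\qquad L=k(w-a).$$
After a change of variables, $G(a)=0$ reads
\begin{equation}\label{eq:mom}
\int_0^{z-a}s\,A(a+s)\,ds=\int_0^Ls\,k^{-2}B(a+s/k)\,ds .
\end{equation}
We shall raise the levels $\lambda$ and $h$, which turns $A,B,g$ into functions $A_\ep,B_\ep,g_\ep$, and discard an interval $J$ at one end of $[a,z]$ on which $g_\ep\ge0$. Let $\nu_\ep$ be the measure of the new quadruple and let $\tau_\ep=T(B_\ep\id_J,B_\ep\id_J)$, which is balanced. Then
\begin{equation}\label{eq:diff}
\nu-\nu_\ep-\tau_\ep=T\bigl(A-A_\ep+g_\ep\id_J,\ B-B_\ep\bigr)\ge0 .
\end{equation}

\emph{Central case.} Since $B(0)>0$, we have $A(0)=f(c)-h>0$. Also $A>0$ on $[z-\delta,z)$, so $A>0$ on $[0,z)$ by unimodality. Since $G''(0)=(1-k^2)A(0)<0$ and $G\ge0=G(0)$, we have $G'(0)>0$. Moreover $L>z$. Otherwise, for $0<s<L$,
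$$0<k^{-2}B(s/k)=f(s+c)-h<f(s-c)-h=A(s),$$
which contradicts \eqref{eq:mom}.

Raise both levels by $\ep$, so that $A_\ep=(A-\ep)_+$ and $B_\ep=(B-k^2\ep)_+$. Then $g_\ep\ge0$ on $[z-\delta,z]$ and, as $\ep\downarrow0$,
$$\frac1\ep\int_0^ztg_\ep(t)\,dt\to\frac{L^2-z^2}2>0,\qquad\int_0^{z-\delta}tg_\ep(t)\,dt\to-\int_{z-\delta}^ztg(t)\,dt<0 .$$
For small $\ep$ there is therefore $z_\ep\in(z-\delta,z)$ with $\int_0^{z_\ep}tg_\ep(t)\,dt=0$. Since $\int_{z_\ep}^ztg(t)\,dt\to0$, we have $z_\ep\to z$.

Let $G_\ep$ be the function attached to $(0,z_\ep,h+\ep,h+\ep)$. It vanishes at $0$ and is non-negative on $[z-\delta,z_\ep]$. On $(0,z-\delta]$, the ratio $G(s)/s$ is bounded away from $0$ and $G_\ep'\to G'$ uniformly, so $G_\ep\ge0$ there too for small $\ep$. Hence the new quadruple is admissible. With $J=[z_\ep,z]$, we have $\int_Jtg_\ep(t)\,dt=\int_0^ztg_\ep(t)\,dt$. Thus \eqref{eq:diff}, divided by $\ep$, converges to
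$$\ell_{[-z,L]}+\frac{L^2-z^2}{2z}\,\delta_{-z},$$
which is balanced by Lemma \ref{le:blocks}(i).

\emph{Lateral case.} Now $G(s)=\int_a^s(s-t)g(t)\,dt$. Decreasing $\delta$, we may assume that $g>0$ also on $(a,a+\delta]$. By unimodality, $A>0$ on $(a,z)$. We claim that
\begin{equation}\label{eq:reach}
z-a\le L .
\end{equation}
This is the only point at which the shape of $f'$ is used. Suppose that $L<z-a$. Then $w<z$, so $B(w)=0$. For $s\in[0,L]$, let
$$\Delta(s)=A(a+s)-k^{-2}B(a+s/k)=f(a-c+s)-f(ka+c+s)+h-\lambda .$$
We have $\Delta(0)\ge g(a)\ge0$ and $\Delta(L)=A(a+L)>0$. Put $\rho=-f'$. If $x<y$, $y>0$ and $\rho(x)>\rho(y)$, then $x\ge0$, and the shape of $\rho$ implies that $\rho\ge\rho(y)$ on $[x,y]$ and that $\rho$ is non-increasing on $[y,\infty)$. Hence $\rho(x+u)\ge\rho(y+u)$ for all $u\ge0$. In other words, once $\Delta'$ is negative it stays non-positive. It follows that $\Delta\ge\min\{\Delta(0),\Delta(L)\}\ge0$ on $[0,L]$. Since $A>0$ on $(a+L,z)$, this contradicts \eqref{eq:mom} and proves \eqref{eq:reach}.

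For $\theta\in[0,1]$, raise the levels to $\lambda+\theta\ep$ and $h+\ep/k^2$. Then $A_\ep=(A-\theta\ep)_+$, $B_\ep=(B-\ep)_+$ and
$$g_\ep=g+D,\qquad\text{where }D=(B\wedge\ep)-(A\wedge\theta\ep).$$
Put $G_\ep(s)=\int_s^z(t-s)g_\ep(t)\,dt$. On $[a,a+\delta]\cup[z-\delta,z]$ we have $A\ge B$, hence $g_\ep\ge0$. In particular $G_\ep\ge0$ on $[z-\delta,z]$. Take $\ep$ so small that $A\ge\ep$ and $G_\ep>0$ on $[a+\delta,z-\delta]$, for all $\theta$. Then
\begin{equation}\label{eq:AB}
A\ge B\wedge\ep\quad\text{on }[a,z].
\end{equation}
For $\theta=0$, the function $D$ is non-negative and not identically zero, so $G_\ep>0$ on $[a,a+\delta]$. For $\theta=1$, \eqref{eq:AB} gives $D\le0$, so $G_\ep(a)\le0$. We can therefore fix $\theta=\theta_\ep$ such that the minimum of $G_\ep$ on $[a,a+\delta]$ is $0$. Let it be attained at $a_\ep\in[a,a+\delta)$.

We check that $G'_\ep(a_\ep)=0$. This is clear if $a_\ep>a$. If $a_\ep=a$, then $\int(t-a)D(t)\,dt=0$ and $\int D(t)\,dt=-G'_\ep(a)\le0$. Now $D\ge0$ where $B\ge\theta\ep$, and $D\le0$ elsewhere by \eqref{eq:AB}. As $B$ is non-increasing, there is $t_0\in[a,z]$ such that $(t-t_0)D(t)\le0$ for all $t$. But
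$$\int(t-t_0)D(t)\,dt=-(t_0-a)\int D(t)\,dt\ge0 .$$
Hence $D=0$, and again $G'_\ep(a_\ep)=0$.

Thus $(a_\ep,z,\lambda+\theta_\ep\ep,h+\ep/k^2)$ is admissible and lateral. Since $G_\ep\to G$ uniformly, $a_\ep\to a$. With $J=[a,a_\ep]$, we have $\int_Jg_\ep=\int_a^zg_\ep=\int_a^zD=O(\ep)$. Choose a sequence $\ep\downarrow0$ along which $\theta_\ep\to\theta$ and $\ep^{-1}\int_Jg_\ep\to m$. Then \eqref{eq:diff}, divided by $\ep$, converges to
$$T\bigl(\theta\ell_{[a,z]}+m\delta_a,\ \ell_{[a,w]}\bigr).$$
The two arguments of $T$ in \eqref{eq:diff} differ by $g-g_\ep\id_{[a_\ep,z]}$, so they have the same mass and the same first moment. This passes to the limit, which is therefore balanced by \eqref{eq:reach} and Lemma \ref{le:blocks}(ii).
\end{proof}

\begin{lemma}\label{le:adm}
The measure of every admissible quadruple is balanced.
\end{lemma}

\begin{proof}
Suppose that an admissible quadruple with interval $[a_0,z_0]$ has an unbalanced measure $\nu_0$. Consider only quadruples with $z\le z_0$ and $\lambda,h\le f(0)$; higher levels have the same effect as $f(0)$. The admissible ones form a compact set. Their measures are carried by $I=[-z_0,kz_0]$ and depend continuously, in total variation, on the quadruple.

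By (F1), the balanced measures on $I$ form a convex cone which is closed under weak convergence. The Hahn--Banach theorem gives a continuous $\phi$ on $I$ such that $\int\phi\,d\nu_0<0\le\int\phi\,d\beta$ for all $\beta$ in this cone. Adding a small positive constant to $\phi$, we keep $\int\phi\,d\nu_0<0$ and obtain
\begin{equation}\label{eq:sep}
\int\phi\,d\beta>0\quad\text{for every non-zero balanced measure $\beta$ on $I$.}
\end{equation}
Call an admissible quadruple \emph{bad} if its measure $\nu$ is non-zero and $\int\phi\,d\nu\le0$.

The masses of the bad quadruples are bounded away from $0$. Otherwise, take a sequence of them, all of one type, whose masses tend to $0$ and whose normalized measures converge weakly to some $\beta$. Then $\beta$ has mean $0$ and $\int\phi\,d\beta\le0$. Since $|f'|$ is bounded away from $0$ on $(-r,r)$, the lengths of the intervals $\{A>0\}$ and $\{B>0\}$ tend to $0$. In the central case the measures are carried by single intervals of vanishing length, so $\beta=\delta_0$. In the lateral case their negative and positive parts have masses in the ratio $k:1$, so $\beta=(k\delta_{-t}+\delta_{kt})/n$ for some $t$. In both cases $\beta$ is balanced, contrary to \eqref{eq:sep}.

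The bad quadruples thus form a non-empty compact set. Among those of least mass, choose one with the least $z-a$, and call its measure $\nu$. Suppose that $G(s)=0$ for some $s\in(a,z)$. Then $G'(s)=0$, so $(a,s,\lambda,h)$ and $(s,z,\lambda,h)$ are both admissible. Their measures add up to $\nu$, so one of the two is bad, contrary to our choice. Hence $G>0$ on $(a,z)$, and Lemma \ref{le:peel} applies. If $\beta$ is the limit in that lemma, \eqref{eq:sep} gives
$$\int\phi\,d\nu_\ep=\int\phi\,d\nu-\int\phi\,d\tau_\ep-\ep\int\phi\,d\beta+o(\ep)<0$$
for small $\ep$. So $\nu_\ep$ belongs to a bad quadruple and has smaller mass than $\nu$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:bell}]
By (F1)--(F3) and symmetry, it is enough to show that every $c\in(0,b_n(\mu))$ is an $n$-center. If such a $c$ exists, then $n\ge3$ and the density $f$ of $\mu$ is everywhere positive, because $b_n(\mu)=0$ when $n=2$ or the support is bounded.

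There are polygons $f_j$ converging to $f$ in $L^1$. To obtain them, replace $f$ by $((f\wedge j)-1/j)_+$, whose support is an interval $[-r_j,r_j]$. Interpolate linearly on a fine symmetric grid containing $0$, $r_j$ and the inflection point, and add a small positive multiple of $(r_j-|x|)_+$. Each step preserves the bell shape.

Define $H$ and $H_j$ from $f$ and $f_j$ as in Section 2. The functions $H(t)/t$ and $H_j(t)/t$ extend continuously to $[0,\infty)$ and differ by at most $k\|f-f_j\|_1$. The first is everywhere positive by Lemma \ref{le:H}(i). The second equals $-c\|f_j\|_1/t$ for large $t$, so it attains a negative minimum at some point $z_j$. It follows that $z_j\to\infty$, and $H_j'(z_j)=H_j(z_j)/z_j$ for large $j$.

For the polygon $f_j$ and the quadruple $(0,z_j,0,0)$, we have $g=H_j''$ by \eqref{eq:H}. Therefore
$$G(s)=H_j(s)-H_j(z_j)-(s-z_j)H_j'(z_j)=H_j(s)-s\,\frac{H_j(z_j)}{z_j}\ge0,$$
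and $G(0)=0$. The quadruple is admissible, so $f_j(\cdot+c)\id_{[-z_j,kz_j]}$ is balanced by Lemma \ref{le:adm}. These functions converge in $L^1$ to $f(\cdot+c)$, which is then balanced by (F1).
\end{proof}

The bell shape cannot be weakened to symmetry and unimodality.

\begin{example}[The bound $b_n$ need not be attained]\label{ex:counter}
For each $n\ge3$, we construct a symmetric unimodal density whose largest $n$-center is strictly smaller than $b_n(\mu)$. We omit the normalizing constant, which does not affect the sign of $H$. Let $\ep>0$ be small. For $c\in[0,1]$, put
$$a=1+c,\qquad z=a+\tfrac32,\qquad y=ka+c=k+nc,$$
and let $f$ be the even function given by
$$f(x)=\begin{cases}
1+M/\ep&\text{if }0\le x\le1+\ep,\\
1&\text{if }1+\ep<x\le y+1,\\
h&\text{if }y+1<x\le y+2,\\
\ep\min\{1,(R/x)^{3/2}\}&\text{if }x>y+2 .
\end{cases}$$

We choose $M,h,R,c$ so that $H$ and $H'$ vanish at both $a$ and $z$. Provided that $R\ge y+3k/2$, the conditions $\int_a^zH''(t)\,dt=\int_a^z(t-a)H''(t)\,dt=0$ read
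$$M+\tfrac32=k\bigl(1+h+\ep(\tfrac{3k}2-2)\bigr),\qquad\tfrac{M\ep}2+\tfrac98=\tfrac12+\tfrac{3h}2+\ep\bigl(\tfrac{9k^2}8-2\bigr).$$
This linear system determines $h$ and $M$, with $h\to\frac5{12}$ and $M\to\frac{17k}{12}-\frac32>0$ as $\ep\downarrow0$. The condition $H'(a)=0$, that is $k\F(y)=\F(1)$, reads
$$(k-1)\,\ep\,(3R-y-2)=M+y-1-(k-1)(1+h)$$
and determines $R$. The right-hand side tends to $y-\frac{13}{12}\ge\frac{11}{12}$, so $R\to\infty$ uniformly in $c$ and the proviso holds. Given $H'(a)=0$, we have $H(a)=\int_{-1}^y(x-c)f(x)\,dx$. This is continuous in $c$, positive for $c=0$, and negative for $c=1$ if $\ep$ is small. Fix $c\in(0,1)$ with $H(a)=0$.

We next use \eqref{eq:H} to check that $H\ge0$. On $(a,a+\ep)$ we have $H''>0$, so $H\ge0$ there. On each of $(0,a)$ and $(a+\ep,z)$, the function $H''$ is non-decreasing, so $H$ is first concave and then convex. Since $H\ge0$ at the left end and $H=H'=0$ at the right end, $H\ge0$ on both intervals. For $z<t\le y+2+c$, we have $H''(t)\ge h-k^2\ep>0$. Finally, let $x=t-c>y+2$. Then $kt+c=kx+nc\le k^2x$. Since $\sqrt x\,\F(x)$ is non-decreasing on $[y+2,\infty)$, we get $H'(t)\ge k\F(k^2x)-\F(x)\ge0$. Thus $H\ge0$ and $H(a)=0$, and Lemma \ref{le:H} gives $c=b_n(\mu)$.

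Suppose that $V_1+\dots+V_n=0$ a.s., with $V_i+c\sim\mu$. As $H(a)=H(z)=0$, equality holds a.s.\ in \eqref{eq:clip} for $t=a$ and for $t=z$. Let $N$ be the number of the $V_i$ in $(-z,-a-1)$, and suppose that $N\ge1$. Equality for $t=z$ forces all the $V_i$ into $[-z,kz]$. Equality for $t=a$ forces $k$ of them to be at most $-a$, so the remaining one lies in $[ka+N,kz]$. Hence, almost surely,
$$N\le\sum_{i=1}^n\Bigl(\id_{[ka+1,\,ka+2)}(V_i)+k\,\id_{[ka+2,\,kz]}(V_i)\Bigr).$$
Taking expectations gives $\frac12\le h+k\ep(\frac{3k}2-2)$. This is false for small $\ep$, because $h\to\frac5{12}$. Therefore $b_n(\mu)$ does not belong to the compact set of $n$-centers.
\end{example}

\section{Cauchy distributions with arbitrary scales}

Let $X$ be a symmetric Cauchy (that is, symmetric $1$-stable) vector in $\R^d$. Thus
$$\E\,e^{\mathrm i\langle u,X\rangle}=e^{-N(u)},\qquad N(u)=\int|\langle u,s\rangle|\,\Gamma(ds),$$
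where $\Gamma$ is a non-zero finite symmetric measure on the unit sphere. Put
$$Z=\{v\in\R^d:\langle u,v\rangle\le N(u)\text{ for all }u\in\R^d\}.$$
For the isotropic law, with $N(u)=|u|$, this is the unit ball. For the standard Cauchy law on $\R$, it is $[-1,1]$.

\begin{theorem}\label{th:cauchy}
Let $\sigma_1,\dots,\sigma_n>0$ and let $\mu_i$ be the law of $\sigma_iX$. If $2\max_i\sigma_i>\sum_i\sigma_i$, then $\kappa(\sigma)=-\infty$ and $(\mu_1,\dots,\mu_n)$ is not JM. Otherwise $\kappa(\sigma)\ge0$, and the set of centers of $(\mu_1,\dots,\mu_n)$ is $\kappa(\sigma)Z$.
\end{theorem}

The inequality between the scales is the known criterion for joint mixability of elliptical laws on $\R$ \cite{WPY13,WW16}; what is new is the set of centers. The proof uses the classical fact that rescaling a skewed $1$-stable law produces a logarithmic shift \cite{ST94}. The resulting link with entropy has been used, for a different purpose, in \cite{CC13}.

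\begin{proof}
Write $\Phi(p)=\sum_i\sigma_i\log\frac{1-p_i}{p_i}$ and $\Sigma=\sum_i\sigma_i$.

\emph{Upper bound.} Let $(X_1,\dots,X_n)$ be a joint mix with center $C$. If $N(u)>0$, then $\langle u,X_i\rangle$ has quantile function $t\mapsto-\sigma_iN(u)\cot\pi t$. By (F3) with $\beta_i=\beta p_i$,
$$\langle u,C\rangle\le\frac{N(u)}{\pi(1-\beta)}\sum_{i=1}^n\sigma_i\log\frac{\sin(\pi\beta(1-p_i))}{\sin(\pi\beta p_i)} .$$
Letting $\beta\downarrow0$ and minimizing over $p$, we get
\begin{equation}\label{eq:upper}
\langle u,C\rangle\le\kappa(\sigma)N(u).
\end{equation}
If $N(u)=0$, then $\langle u,C\rangle=0$. Assume that $\sigma_1$ is the largest scale, and take $p_1=1-\ep$ and $p_j=\ep\sigma_j/(\Sigma-\sigma_1)$ for $j>1$. As $\ep\downarrow0$,
\begin{equation}\label{eq:edge}
\Phi(p)=(2\sigma_1-\Sigma)\log\ep+\sum_{j>1}\sigma_j\log\frac{\Sigma-\sigma_1}{\sigma_j}+o(1).
\end{equation}
If $2\sigma_1>\Sigma$, then $\kappa(\sigma)=-\infty$ and \eqref{eq:upper} excludes every $C$.

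\emph{Construction.} The set of vectors $\int s\chi(s)\,\Gamma(ds)$ with $|\chi|\le1$ is compact and convex and has support function $N$, so it equals $Z$. Fix $v=\int s\chi(s)\,\Gamma(ds)\in Z$. As $\Gamma$ is symmetric, we may take $\chi$ odd. Let $S_1,\dots,S_n$ be independent $1$-stable vectors with spectral measure $(1+\chi)\Gamma$ and zero shift \cite[Theorem 2.3.1]{ST94}, that is,
$$\log\E\,e^{\mathrm i\langle u,S_j\rangle}=-N(u)-\frac{2\mathrm i}\pi\int\langle u,s\rangle\log|\langle u,s\rangle|\,\chi(s)\,\Gamma(ds).$$
Multiplying characteristic functions shows that, whenever $\sum_ja_j=0$,
\begin{equation}\label{eq:shift}
\sum_ja_jS_j+\frac2\pi\Bigl(\sum_ja_j\log|a_j|\Bigr)v\quad\text{has the law of}\quad\Bigl(\sum_j|a_j|\Bigr)X .
\end{equation}
Suppose that the weights $w_{ij}=w_{ji}\ge0$ satisfy $\sum_{j\ne i}w_{ij}=\sigma_i$ for all $i$. Omitting the terms with $w_{ij}=0$, define
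\begin{equation}\label{eq:mix}
X_i=\sum_{j\ne i}w_{ij}\Bigl(\frac{S_i-S_j}2+\frac v\pi\log\frac{\sigma_i}{w_{ij}}\Bigr).
\end{equation}
By \eqref{eq:shift}, $X_i\sim\mu_i$. By the symmetry of the weights,
$$\sum_{i=1}^nX_i=\frac W\pi\,v,\qquad\text{where }W=\sum_i\sum_{j\ne i}w_{ij}\log\frac{\sigma_i}{w_{ij}}\ge0 .$$
So every point of $(W/\pi)Z$ is a center. In view of \eqref{eq:upper}, it remains to find weights with $W\ge\pi\kappa(\sigma)$.

\emph{Choice of the weights.} If $2\sigma_1=\Sigma$, take $w_{1j}=w_{j1}=\sigma_j$ for $j>1$, and let the other weights be $0$. Then $W$ is the limit of \eqref{eq:edge}, so $W\ge\pi\kappa(\sigma)$.

Now let $2\sigma_1<\Sigma$. If $p_l$ is a largest coordinate of $p$, then $p_j\le1/2$ and $p_j\le(1-p_l)/p_l$ for all $j\ne l$. Therefore
$$\Phi(p)\ge\frac{\Sigma-2\sigma_l}{\Sigma-\sigma_l}\sum_{j\ne l}\sigma_j\log\frac1{p_j}-\Sigma\log2 .$$
Thus $\Phi$ tends to $+\infty$ at the boundary of the simplex and has an interior minimizer $p$. By the Lagrange condition, $\sigma_i=\tau p_i(1-p_i)$ for some $\tau>0$ and all $i$. The weights $w_{ij}=\tau p_ip_j$ have the required sums, and
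$$W=\sum_i\sum_{j\ne i}w_{ij}\log\frac{1-p_i}{p_j}=\Phi(p)=\pi\kappa(\sigma).$$
This completes the proof.
\end{proof}

\begin{example}\label{ex:CS}
If all the $\sigma_i$ equal $1$ and $n\ge3$, the Lagrange condition gives $(p_i-p_j)(1-p_i-p_j)=0$ for all $i\ne j$. Hence $p_i=1/n$ and $\kappa(\sigma)=n\log(n-1)/\pi$. For $d=1$ we recover \cite[Theorem 4.2]{PRWW}, now with the explicit joint mix \eqref{eq:mix}, where $w_{ij}=1/(n-1)$.

If $n=3$ and the scales are the sides of a triangle with semiperimeter $s$, the weights are necessarily $w_{12}=s-\sigma_3$, $w_{13}=s-\sigma_2$ and $w_{23}=s-\sigma_1$. Therefore
$$\pi\kappa(\sigma)=\sum_{i=1}^3\sigma_i\log\sigma_i-2\sum_{i=1}^3(s-\sigma_i)\log(s-\sigma_i).$$
For the scales $(4,4,4\sqrt2)$ of Chen and Shepp \cite{CS83}, the centers form the interval $[-\kappa,\kappa]$ with $\kappa\approx2.79$.
\end{example}

\begin{remark}
For a symmetric unimodal density which is not bell-shaped, Theorem \ref{th:unique} decides whether non-zero centers exist, but we do not determine the whole set of centers. By Example \ref{ex:counter}, any such description must involve conditions other than $|c|\le b_n(\mu)$.
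\end{remark}

\end{document}
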